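# Partially Massless Higher Spin Gauge Theories with $\mathcal N$-Extended Supersymmetry in Four Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the universal field equations of the $\mathcal N=1,2,4$ massless higher spin theories to theories based on generalized singletons, which are 3d conformal fields of arbitrary spin obeying wave equations of arbitrary order. The symmetry algebra of any finite collection of such fields is obtained from the matrix-valued oscillator algebra by a polynomial projector, and this projector consistently truncates the full field equations. We obtain interacting partially massless higher spin supergravities for every $\mathcal N$ and with arbitrarily large depth. We also obtain spinorial equations, with an arbitrary phase, for the Type $A_\ell$ and $B_\ell$ algebras. The linearized equations are shown to describe the expected partially massless fields and finitely many non-gauge fields. The $\mathcal N=2$ gauge spectrum is given in closed form, and these theories are shown to have $\mathcal N=1$ truncations.

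## 1. Introduction

Higher spin gauge theories in $AdS_4$ are built by gauging the symmetries of free conformal fields in three dimensions. For the ordinary scalar and spinor singletons, Rac and Di, the full field equations are due to Vasiliev [1], and the algebras with fermions and internal symmetries to Konstein and Vasiliev [2]. Engquist, Sezgin and Sundell [3] showed that the $\mathcal N=1,2,4$ models obey a single set of equations without Kleinian operators. Their construction was later extended to general $\mathcal N$ and to other signatures [4], and applied to Chern–Simons matter theories [5]. All of these models are made from copies of Rac and Di.

Rac and Di are the first members of a two-parameter family of lowest weight modules $D(E_0,j)$ of $sp(4,\mathbb R)$, namely
$$
S_{p,q}=D\!\left(\tfrac{3-p}{2},\tfrac{q-1}{2}\right),\qquad p,q\ge1,\qquad p+q\ \text{odd}. \tag{1.1}
$$
We call these generalized singletons. The module $S_{p,q}$ describes a field of spin $(q-1)/2$ obeying a conformally invariant equation of order $p$. The scalars $\mathrm{Rac}_\ell=S_{2\ell,1}$ and the spinors $\mathrm{Di}_\ell=S_{2\ell-1,2}$ are the higher order singletons, whose bilinears couple to partially massless fields [6, 7].

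Nonlinear equations for the corresponding bosonic Type $A_\ell$ and $B_\ell$ theories have been studied using vector oscillators [6, 8, 9, 10]. That formalism does not provide supersymmetry or the parity violating phase of the 4d spinorial equations. Basile and Dhasmana [11] gave a spinorial realization of the Type $A_\ell$ algebra and raised the question of deforming it into an interacting theory. Partially massless supermultiplets have been constructed at the free level [12]. To our knowledge, full equations are not known for any supersymmetric partially massless higher spin theory in $AdS_4$, nor for the singletons (1.1) with spin above $1/2$.

In this paper we construct all of these theories at once. Let $E_{s,t}$ be the finite-dimensional $so(3,2)$ module with highest weight $(s-1,s-t)$, where $t=1,\dots,\lfloor s\rfloor$. A one-form valued in $E_{s,t}$ is the gauge field of spin $s$ and depth $t$, with $t=1$ the massless case. For a module $S$, let $\mathfrak A(S)$ be the algebra of operators on $S$ that transform in finite-dimensional representations of $sp(4)$.

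**Theorem.** *Let $S$ be a finite direct sum of generalized singletons, with a nondegenerate invariant hermitian form.*

*(a) $\mathfrak A(S)$ is the subalgebra of a matrix-valued oscillator algebra selected by a hermitian projector $\Pi$, which is polynomial in the oscillators.*

*(b) For every odd interaction function $\mathcal V$, the universal equations (2.3) restricted by $\Pi$ are formally consistent and locally Lorentz invariant. They gauge the anti-hermitian part $hs(S)$ of $\mathfrak A(S)$. If $S$ and its form are $osp(\mathcal N|4)$ invariant, the $AdS_4$ vacuum has $\mathcal N$ supersymmetries.*

*(c) If $\mathcal V'(0)\neq0$, the linearized equations split into one standard partially massless system for each copy of $E_{s,t}$ in $\mathfrak A(S)$, and a decoupled system describing finitely many non-gauge fields.*

For every $\mathcal N$ and $\ell$ we construct an irreducible supermultiplet $S$ whose lowest component obeys $\Box^\ell\phi=0$. The case $\ell=1$ gives back massless theories of [2, 3, 4].

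Our main tool is the translation principle of representation theory [13, 14]. The idea of obtaining partially massless fields from a matrix-valued theory, by changing the embedding of the AdS algebra, was used in three dimensions by Gwak, Joung, Mkrtchyan and Rey [15]. Products of adjoint and twisted adjoint modules, which we meet in Section 6, also occur in the linearized Coxeter models [16].

The new theories are not unitary in $AdS_4$, as is usual for partially massless fields. Formal consistency means Cartan integrability and solvability order by order in the zero-form, exactly as in the massless case. We make no claim about spacetime locality.

Section 2 reviews the massless theory. The algebras are constructed in Section 3 and the supersymmetric models in Section 4. The full and linearized field equations are treated in Sections 5 and 6, and consistent truncations in Section 7.

## 2. The Massless Theory

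We use the conventions of [3]. Let $y_\alpha,\bar y_{\dot\alpha}$ be the bosonic oscillators. Let $\xi,\eta$ be two real Clifford generators, and set $\Gamma=i\xi\eta$. We denote by $\mathfrak B$ the $\star$-algebra of polynomials of even total degree in these oscillators. It acts faithfully on the Fock space
$$
\Xi=\mathrm{Rac}\oplus\mathrm{Di}=S_{2,1}\oplus S_{1,2},
$$
and we choose $\Gamma=+1$ on Rac and $\Gamma=-1$ on Di. Under $\mathfrak g=sp(4,\mathbb C)$, the algebra $\mathfrak B$ contains each $E_{s,1}$, $s=1,\frac32,2,\dots$, exactly twice.

The master fields $\widehat A$ and $\widehat\Phi$ also depend on $Z=(z,\bar z)$. They are Grassmann even, and even in the total number of oscillators and differentials $dZ$. The automorphisms $\pi$ and $\bar\pi$ reverse the signs of $(y,z)$ and $(\bar y,\bar z)$, respectively. The reality conditions are
$$
\widehat A^\dagger=-\widehat A,\qquad \widehat\Phi^\dagger=\pi(\widehat\Phi)\star\Gamma . \tag{2.1}
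$$
They give the $\mathcal N=2$ algebra $hs_0(2|4;1)$. The minimal $\mathcal N=1$ algebra $hs(1|4)$ results if one also imposes
$$
\tau(\widehat A)=-\widehat A,\qquad \tau(\widehat\Phi)=\bar\pi(\widehat\Phi). \tag{2.2}
$$
Here $\tau$ is the graded anti-involution sending $(y,\bar y,\xi,\eta,Z)$ to $(iy,i\bar y,i\xi,-i\eta,-iZ)$.

With $\kappa=\exp(iz_\alpha y^\alpha)$, the field equations are
$$
\begin{aligned}
d\widehat A+\widehat A\star\widehat A&=\tfrac i4\,dz^\alpha dz_\alpha\,\mathcal V(\widehat\Phi\star\kappa\Gamma)+\tfrac i4\,d\bar z^{\dot\alpha}d\bar z_{\dot\alpha}\,\overline{\mathcal V}(\widehat\Phi\star\kappa^\dagger),\\
d\widehat\Phi+\widehat A\star\widehat\Phi-\widehat\Phi\star\bar\pi(\widehat A)&=0 ,
\end{aligned}\tag{2.3}
$$
where $\mathcal V(X)=b_1X+b_3X\star X\star X+\cdots$. They are solved perturbatively in the regular class of functions [17], which contains the polynomials and $\kappa,\kappa^\dagger$ and is closed under the $\star$-product.

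The equations remain consistent if the fields take values in a matrix algebra $\mathrm{End}\,W$ [1, 4]. The maps $\pi,\bar\pi$ act trivially on matrices. The maps $\dagger$ and $\tau$ are extended using a hermitian form and a symmetric bilinear form on $W$. Consistency requires only that they be anti-involutions, so these forms may be indefinite.

## 3. Generalized Singletons and Their Higher Spin Algebras

### 3.1 Tensor products

We use the characters $\mathrm{ch}=\mathrm{tr}\,u^{2E}v^{2J_3}$ and write
$$
\chi_p(u)=\frac{u^p-u^{-p}}{u-u^{-1}},\qquad U=\chi_2(u),\qquad V=\chi_2(v).
$$

**Lemma 1.** *One has*
$$
\mathrm{ch}\,S_{p,q}=\frac{\chi_p(u)\chi_q(v)}{U^2-V^2},\qquad E_{s,t}\otimes\Xi=\bigoplus S_{p,q}, \tag{3.1}
$$
*where the sum contains once each pair $(p,q)$ with $p+q$ odd and*
$$
|p-q|<2t<p+q<4s-2t+2 . \tag{3.2}
$$
*The product of any finite-dimensional module with a generalized singleton is a direct sum of generalized singletons.*

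*Proof.* The generalized Verma module $M(E_0,j)$ has character
$$
\frac{u^{2E_0-3}\chi_{2j+1}(v)}{(u^{-1}-u)(U^2-V^2)} .
$$
Hence the fraction in (3.1) equals $\mathrm{ch}\,M(\frac{3-p}2,j)-\mathrm{ch}\,M(\frac{3+p}2,j)$, with $q=2j+1$.

Set $P=2s+1$ and $Q=2s-2t+1$. The Fock space character and Weyl's formula are
$$
\mathrm{ch}\,\Xi=\frac{U+V}{U^2-V^2},\qquad \mathrm{ch}\,E_{s,t}=\frac{\chi_P(u)\chi_Q(v)-\chi_Q(u)\chi_P(v)}{U^2-V^2}.
$$
Now multiply the sum of $\chi_p(u)\chi_q(v)$ over the range (3.2) by $U-V$. Since $U\chi_p=\chi_{p+1}+\chi_{p-1}$, and similarly for $V$, this takes one finite difference in $p+q$ and one in $p-q$. Only the four corners of the range survive. Two of them vanish because $\chi_0=0$, and the other two give the numerator of $\mathrm{ch}\,E_{s,t}$. Therefore
$$
\mathrm{ch}(E_{s,t}\otimes\Xi)=\sum_{(3.2)}\frac{\chi_p(u)\chi_q(v)}{U^2-V^2}. \tag{3.3}
$$

The infinitesimal character of $D(E_0,j)$ is the unordered pair $\{|E_0-\frac32|,\,j+\frac12\}$. Split $E_{s,t}\otimes\Xi$ according to this pair and the parity of $2j$. As $p+q$ is odd, different terms of (3.3) belong to different summands.

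The summand labelled by $(p,q)$ can have only two composition factors, $D(\frac{3\mp p}2,j)$. The one with higher energy is the entire Verma module, since there is no possible factor above it. Its number of states grows quadratically with the energy, while that of $E_{s,t}\otimes\Xi$ grows linearly, so it cannot occur. The summand is therefore $S_{p,q}$.

Every pair $(p,q)$ satisfies (3.2) for $2t=|p-q|+1$ and large integer $s$. This proves (3.1) for all $p,q$. Finally, $E\otimes S_{p,q}$ is a summand of $(E\otimes E_{s,t})\otimes\Xi$, which gives the last statement. ∎

The multiplicity of $E_{s,t}$ among the operators from $S$ to $S'$ is $\dim\mathrm{Hom}_{\mathfrak g}(E_{s,t}\otimes S,S')$. By Lemma 1, for $S=S_{p,q}$ and $S'=S_{p',q'}$ it equals
$$
n_{s,t}=\big\langle\, \mathrm{ch}\,E_{s,t}\,,\ \chi_p(u)\chi_{p'}(u)\,\chi_q(v)\chi_{q'}(v)\,\big\rangle , \tag{3.4}
$$
where the products $\chi_a(u)\chi_b(v)$ are taken to be orthonormal. This formula gives the gauge field content of all our models.

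### 3.2 Oscillator realization

We now prove part (a). By (3.2), Rac and Di occur in $E_{s,t}\otimes\Xi$ only for $t=1$, and then once each. Thus $\mathfrak A(\Xi)$ has the same content as its subalgebra $\mathfrak B$, and the two coincide. It follows that
$$
\mathfrak A(W\otimes\Xi)=\mathrm{End}\,W\otimes\mathfrak B \tag{3.5}
$$
for every finite-dimensional module $W$. In this algebra the AdS generators are the sums of a matrix part and an oscillator part,
$$
M_{AB}=M^{W}_{AB}+M^{\rm osc}_{AB}. \tag{3.6}
$$

Decompose $S$ into mutually orthogonal irreducible modules $S_i$. For each of them choose $W_i=E_{s,t}$ with integer $s$ such that $S_i\subset W_i\otimes\Xi$. Let $I_2$ and $I_4$ be the Casimir operators of (3.6). They separate the finitely many summands of $W_i\otimes\mathrm{Rac}$, and also those of $W_i\otimes\mathrm{Di}$. The projector onto $S_i$ therefore has the form
$$
\Pi_i=\tfrac12(1\pm\Gamma)\star f_i(I_2,I_4), \tag{3.7}
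$$
where $f_i$ is a real interpolating polynomial and the upper sign applies to bosons.

Each $W_i$ is a real tensor representation, so it has an invariant real symmetric form. We use this form to extend $\tau$, and its hermitian extension to extend $\dagger$. An invariant hermitian form on $S_i$ is unique up to a real factor. We can therefore choose the sign of the form on $W_i$ so that the embedding of $S_i$ is isometric.

With $W=\bigoplus W_i$ and $\Pi=\bigoplus\Pi_i$, equation (3.5) gives
$$
\mathfrak A(S)=\Pi\star(\mathrm{End}\,W\otimes\mathfrak B)\star\Pi . \tag{3.8}
$$
The Casimir operators are real and of even degree, so
$$
\Pi^\dagger=\tau(\Pi)=\pi\bar\pi(\Pi)=\Pi,\qquad [\Pi,\Gamma]_\star=[\Pi,M_{AB}]_\star=0 . \tag{3.9}
$$
This proves (a). The Grassmann even, anti-hermitian elements of (3.8) define the superalgebra $hs(S)$. Those which are also odd under $\tau$ define its subalgebra $hs^\tau(S)$.

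As an example, take $W$ to be the vector representation $E_{2,2}$. Then
$$
W\otimes\mathrm{Rac}=S_{4,1}\oplus S_{2,3},\qquad W\otimes\mathrm{Di}=S_{3,2}\oplus S_{1,4}.
$$
Normalize $I_2$ to have the value $E_0(E_0-3)+j(j+1)$ on $D(E_0,j)$. The projectors onto $\mathrm{Rac}_2$ and $\mathrm{Di}_2$ are
$$
\tfrac12(1+\Gamma)\star\big(I_2-\tfrac34\big),\qquad \tfrac12(1-\Gamma)\star\big(\tfrac74-I_2\big).
$$
Both are $5\times5$ matrices with entries at most quadratic in $y,\bar y$.

## 4. Supersymmetric Theories

Suppose that $S$ is an $osp(\mathcal N|4)$ module with an invariant hermitian form. The supercharges and R-symmetry generators transform in finite-dimensional representations of $sp(4)$, so they automatically belong to $\mathfrak A(S)$. Hence $osp(\mathcal N|4)\subset hs(S)$. It remains to construct such modules from generalized singletons.

### 4.1 $\mathcal N=4$ and general $\mathcal N$

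Let $\Xi_{\mathcal N}$ be the ordinary $osp(\mathcal N|4)$ singleton, whose ground states are scalars in a spinor representation of $so(\mathcal N)$. Let $R$ be the defining representation of $osp(\mathcal N|4)$, and let $v_1,v_2\in R$ be its two states of energy $-\frac12$. Consider the states
$$
(v_1\wedge v_2)^{\otimes(\ell-1)}\otimes|\text{ground state}\rangle\ \in\ R^{\otimes(2\ell-2)}\otimes\Xi_{\mathcal N}. \tag{4.1}
$$
They have the lowest energy in this product. They are scalars with $E_0=\frac32-\ell$, in the same spinor representation of $so(\mathcal N)$.

Let $\Xi_{\mathcal N,\ell}$ be the irreducible quotient of the module generated by (4.1). By Lemma 1 the product in (4.1) is a finite direct sum of generalized singletons, and so is each of its subquotients. Being irreducible with a real lowest weight, $\Xi_{\mathcal N,\ell}$ has a nondegenerate invariant hermitian form.

The Theorem therefore applies to $hs(\Xi_{\mathcal N,\ell})$ for all $\mathcal N$ and $\ell$. Since $\Xi_{\mathcal N,\ell}$ contains $\mathrm{Rac}_\ell$, there are gauge fields of depth $2\ell-1$ (see Table 1). For $\mathcal N=4$ and $\ell=1$ the algebra is $hs_0(4|4;1)$ of [3].

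### 4.2 The $\mathcal N=2$ theories

We first show that
$$
\Xi_{1,\ell}=\mathrm{Rac}_\ell\oplus\mathrm{Di}_\ell\oplus\mathrm{Rac}_{\ell-1},\qquad \mathrm{Rac}_0\equiv0. \tag{4.2}
$$
The module is spanned by the $sp(4)$ descendants of $|\phi\rangle$, $Q_\alpha|\phi\rangle$ and $Q^\alpha Q_\alpha|\phi\rangle$, where $Q_\alpha$ are the energy raising supercharges. So each term in (4.2) occurs at most once, and nothing else occurs. The norm of $Q_\alpha|\phi\rangle$ is proportional to $E_0$, and that of $Q^\alpha Q_\alpha|\phi\rangle$ to $E_0(E_0-\frac12)$ [18]. For $E_0=\frac32-\ell$ these vanish only in the second case, and only when $\ell=1$. This proves (4.2).

The same space carries $\mathcal N=2$ supersymmetry. To see this, take $\mathcal N=2$ and normalize the R-charge $r$ so that the supercharges have $r=\pm1$. The singleton ground state can be chosen with $E_0=r=\frac12$. Let $w\in R$ be the state with zero energy and $r=-1$. Then $v_1\wedge v_2\wedge w$ is a lowest energy state of the graded exterior cube of $R$, with $E_0=r=-1$.

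Using this state in place of $v_1\wedge v_2$ in (4.1), we obtain an irreducible module with $E_0=r=\frac32-\ell$. The level one norms are proportional to $E_0\pm r$, so one doublet of raising supercharges annihilates the ground state. The module is thus no larger than (4.2). It contains $\Xi_{1,\ell}$ as an $\mathcal N=1$ subquotient, so it equals (4.2). We conclude that
$$
osp(2|4)\subset hs(\Xi_{1,\ell}).
$$

To find the gauge fields we use the Clebsch–Gordan identities
$$
\begin{aligned}
\chi_{2\ell}\,\chi_{2\ell'}&=U\big(\chi_{2|\ell-\ell'|+2}+\chi_{2|\ell-\ell'|+6}+\dots+\chi_{2\ell+2\ell'-2}\big),\\
\chi_{2\ell}\,\chi_{2\ell-1}&=\chi_2+\chi_4+\dots+\chi_{4\ell-2},\\
\chi_{2\ell-2}\,\chi_{2\ell-1}&=\chi_2+\chi_4+\dots+\chi_{4\ell-4},\\
\chi_{2\ell-1}\,\chi_{2\ell-1}&=\chi_1+\chi_3+\dots+\chi_{4\ell-3},
\end{aligned}
$$
all in the variable $u$. They reduce (3.4) to cases in which one of the two modules is Rac or Di. These cases are read off from (3.2). The result is given in Table 1.

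| Pair of singletons | Depths $t$ | Spins $s$ |
|---|---|---|
| $\mathrm{Rac}_\ell,\ \mathrm{Rac}_{\ell'}$ | $\lvert\ell-\ell'\rvert+1,\ \lvert\ell-\ell'\rvert+3,\dots,\ell+\ell'-1$ | $t,t+1,\dots$ |
| $\mathrm{Rac}_\ell,\ \mathrm{Di}_\ell$ | $1,2,\dots,2\ell-1$ | $t+\frac12,t+\frac32,\dots$ |
| $\mathrm{Rac}_{\ell-1},\ \mathrm{Di}_\ell$ | $1,2,\dots,2\ell-2$ | $t+\frac12,t+\frac32,\dots$ |
| $\mathrm{Di}_\ell,\ \mathrm{Di}_\ell$, first set | $1,2,\dots,2\ell-1$ | $t,t+1,\dots$ |
| $\mathrm{Di}_\ell,\ \mathrm{Di}_\ell$, second set | $1,2,\dots,2\ell-2$ | $t+1,t+2,\dots$ |

**Table 1.** The modules $E_{s,t}$ among the operators between two singletons. Each listed module occurs once.

For $\ell'=\ell$ the first row is the known content of the Type $A_\ell$ algebra $U(\mathfrak g)/\mathrm{Ann}(\mathrm{Rac}_\ell)$ [6, 19]. That algebra is contained in $\mathfrak A(\mathrm{Rac}_\ell)$, so the two are equal. Adding the nine blocks of $\mathfrak A(\Xi_{1,\ell})$ gives Table 2.

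| | $s=t$ | integer $s>t$ | half-integer $s>t$ |
|---|---|---|---|
| $1\le t\le2\ell-2$ | 3 | 4 | 4 |
| $t=2\ell-1$ | 2 | 2 | 2 |

**Table 2.** The number of gauge fields of spin $s$ and depth $t$ in the $\mathcal N=2$ theory based on $hs(\Xi_{1,\ell})$. For $\ell=1$ only the last row is present, and it is the gauge spectrum of $hs_0(2|4;1)$.

### 4.3 The minimal $\mathcal N=1$ theories

We now show that the $\tau$ projection can be arranged to preserve $osp(1|4)$. Label the summands of (4.2) by $1,2,3$, and write the Majorana supercharge in blocks,
$$
Q=Q_{12}+Q_{21}+Q_{32}+Q_{23},\qquad Q_{ij}^\dagger=Q_{ji}.
$$
The map $\tau$ commutes with the adjoint action of $\mathfrak g$ and exchanges the blocks $ij$ and $ji$. By Table 1, each of these blocks contains the spinor $E_{3/2,1}$ once. Hence $\tau(Q_{12})=-\lambda Q_{21}$ for some number $\lambda$.

On $\mathfrak A(S)$ we have $\tau^2=1$, and $\tau$ commutes with $\dagger$. These two facts give $|\lambda|=1$. Changing the embedding of the first summand by a phase $e^{i\varphi}$ multiplies $\lambda$ by $e^{2i\varphi}$, so we may set $\lambda=1$. The phase of the third summand is used in the same way for $Q_{32}$. Then $\tau(Q)=-Q$, and
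$$
osp(1|4)\subset hs^\tau(\Xi_{1,\ell}).
$$
This algebra retains half of the fermions in Table 2. For $\ell=1$ it is $hs(1|4)$.

## 5. The Full Field Equations

We take master fields valued in $\mathrm{End}\,W$, obeying (2.1) and (2.3), and impose
$$
\widehat A=\Pi\star\widehat A\star\Pi,\qquad \widehat\Phi=\Pi\star\widehat\Phi\star\bar\pi(\Pi). \tag{5.1}
$$
For the theories based on $hs^\tau(S)$ we also impose (2.2). We now prove part (b).

**Consistency.** The projector is independent of $x$ and $Z$, so $d\Pi=0$. By (3.9),
$$
\bar\pi(\Pi)\star\kappa\Gamma=\kappa\Gamma\star\Pi,\qquad \bar\pi(\Pi)\star\kappa^\dagger=\kappa^\dagger\star\Pi .
$$
Thus both $\widehat\Phi\star\kappa\Gamma$ and $\widehat\Phi\star\kappa^\dagger$ obey the same projection as $\widehat A$. So do all their positive $\star$-powers, and $\mathcal V$ has no constant term.

Every term in the first equation of (2.3) therefore obeys the first condition in (5.1). Every term in the second equation obeys the second condition. No further constraints arise, and integrability is inherited from the matrix theory. The gauge parameters are restricted by $\widehat\epsilon=\Pi\star\widehat\epsilon\star\Pi$.

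The projection is compatible with (2.1), since (3.9) gives
$$
\big(\Pi\star\widehat\Phi\star\bar\pi(\Pi)\big)^\dagger=\pi(\Pi)\star\pi(\widehat\Phi)\star\Gamma\star\Pi=\pi\big(\Pi\star\widehat\Phi\star\bar\pi(\Pi)\big)\star\Gamma .
$$
Compatibility with (2.2) follows in the same way from $\tau(\Pi)=\Pi$.

**Reduction to spacetime.** Let $h$ be the usual homotopy for $d_Z$, so that $d_Zh+hd_Z$ is the identity minus restriction to $Z=0$. It does not commute with multiplication by $\Pi$, so we replace it by
$$
h_\Pi(f)=\Pi\star h(f)\star\Pi .
$$
Since $d_Z$ does commute with $\Pi$, any $f=\Pi\star f\star\Pi$ satisfies
$$
(d_Zh_\Pi+h_\Pi d_Z)f=f-\Pi\star f|_{Z=0}\star\Pi . \tag{5.2}
$$
Thus $d_Z$ has no cohomology in positive degree on the projected fields, and its cohomology in degree zero is $\mathfrak A(S)$.

This is the input needed to solve for the $Z$-dependence order by order in $\Phi$ [1]. The resulting spacetime equations involve a one-form in $hs(S)$ and a zero-form $\Phi=\Pi\star\Phi\star\bar\pi(\Pi)$. All steps stay in the regular class, because $\Pi$ is a polynomial.

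**Lorentz invariance.** Vasiliev's proof of local Lorentz invariance [20] uses generators made of three terms. The first rotates $y$, the second rotates $z$, and the third is bilinear in the deformed oscillators $z_\alpha-2i\widehat A_\alpha$.

Here we replace the first term by the total generator (3.6), and multiply the first two terms by $\Pi$. The projector commutes with both of them. The deformed oscillators become $\Pi\star z_\alpha-2i\widehat A_\alpha$, and by (2.3) they obey the usual relations with $\Pi$ as the unit. The proof then applies unchanged, with the Lorentz group also rotating the matrix indices. The homotopy $h_\Pi$ is invariant under these rotations.

**Vacuum.** Let $\Omega$ be the flat $AdS_4$ connection built from the generators (3.6). Then
$$
\widehat\Phi=0,\qquad \widehat A=\Pi\star\Omega
$$
solves all the equations. Its global symmetry algebra is $hs(S)$, which contains $osp(\mathcal N|4)$ for the modules of Section 4. This completes the proof of (b).

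The projector in general does not commute with $M^{\rm osc}_{AB}$. The truncation (5.1) is therefore not visible in the expansion of the matrix theory around its usual massless vacuum.

## 6. The Linearized Field Equations

### 6.1 Free partially massless systems

In this section we complexify the fields. A linear unfolded system consists of a one-form $w$ in a $\mathfrak g$-module $\mathfrak a$ and a zero-form $\Phi$ in a $\mathfrak g$-module $\mathcal C$. They obey
$$
D_0w=c(\Omega,\Omega)\Phi,\qquad D_0\Phi=0, \tag{6.1}
$$
where $c$ is a Lie algebra two-cocycle. Adding a coboundary to $c$ is a redefinition of $w$. The system is thus determined by a class in $\mathrm{Ext}^2_{\mathfrak g}(\mathcal C,\mathfrak a)$.

The Lorentz algebra has no cohomology in degrees one and two. By the Hochschild–Serre theorem, the cocycles and the redefinitions can therefore be taken Lorentz covariant, involving only the vierbein.

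We write Lorentz representations as $so(4)$ highest weights $[m,n]$, and use three known results.

**(i)** There are two discrete series modules $C^\pm_{s,t}$ of $Spin(4,1)$ with the infinitesimal character of $E_{s,t}$. They contain once each $[m,\pm n]$ with $m\ge s\ge n\ge s-t+1$ [21]. The spaces $\mathrm{Ext}^2_{\mathfrak g}(C^\pm_{s,t},E_{s,t})$ are one-dimensional [22]. They are spanned by the cocycles $c^\pm_{s,t}$, which contract the Weyl tensor $[s,\pm(s-t+1)]$ with two vierbeins. The system
$$
\big(E_{s,t},\ C^+_{s,t}\oplus C^-_{s,t},\ c^+_{s,t}+c^-_{s,t}\big) \tag{6.2}
$$
is the standard unfolded description of the field of spin $s$ and depth $t$ [23].

**(ii)** For $b_1\ne0$, the linearized massless theory consists of two copies of (6.2) for each $s\geq1$ and $t=1$, together with scalars and spinors [1, 3].

**(iii)** Let $T$ and $E$ be finite-dimensional, with $E$ irreducible. On modules with the generalized infinitesimal character of $E$, there is a decomposition of functors [14]
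$$
T\otimes(\,\cdot\,)\ \simeq\ \bigoplus_{E'}\mathrm{Hom}_{\mathfrak g}(E',T\otimes E)\otimes\psi_{E}^{E'}\ \oplus\ \Theta . \tag{6.3}
$$
Here $E'$ runs over the finite-dimensional irreducible modules. The translation functor $\psi_E^{E'}$ is an equivalence of categories. It maps $E$ to $E'$, and the discrete series attached to $E$ to those attached to $E'$ [13]. The functor $\Theta$ is the sum of the remaining indecomposable projective functors. It is exact and $\Theta(E)=0$.

By the Artin–Rees lemma, Ext groups between finitely generated modules with a given generalized infinitesimal character can be computed within that category. The functors in (6.3) therefore act on the classes in (6.1).

### 6.2 Proof of part (c)

**Step 1: the matrix theory.** We first linearize (2.3) around $\Omega$ without imposing (5.1). Set $T=\mathrm{End}\,W$ and $\mathfrak a=T\otimes\mathfrak B$. Let $\Lambda^k$ denote the $k$-forms in $dZ$. The Poincaré lemma gives an exact sequence of $\mathfrak g$-modules,
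$$
0\to\mathfrak a\to\Lambda^0\to\Lambda^1\to\Lambda^2_{\rm closed}\to0. \tag{6.4}
$$
The linearized source in (2.3) is the $\mathfrak g$-linear map
$$
J(\Phi)=\tfrac i4\big(b_1\,dz^\alpha dz_\alpha\,\Phi\star\kappa\Gamma+\bar b_1\,d\bar z^{\dot\alpha}d\bar z_{\dot\alpha}\,\Phi\star\kappa^\dagger\big)
$$
from $\mathcal C$ to $\Lambda^2_{\rm closed}$. Eliminating the $Z$-dependence gives (6.1), with $c$ the pullback of (6.4) along $J$.

Both (6.4) and $J$ act trivially on matrix indices. The system is therefore the tensor product of $T$ with the massless system (ii).

Now apply (6.3). Each $\psi$ takes a system (6.2) to another one, since an equivalence preserves non-zero classes and the Ext groups are one-dimensional. The functor $\Theta$ gives zero-forms with no accompanying one-form. We obtain
$$
\mathfrak a=\bigoplus N_{s,t}\otimes E_{s,t},\qquad \mathcal C=\bigoplus N_{s,t}\otimes(C^+_{s,t}\oplus C^-_{s,t})\ \oplus\ \mathcal C', \tag{6.5}
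$$
with finite-dimensional multiplicity spaces $N_{s,t}$. The class $c$ equals $1\otimes(c^+_{s,t}+c^-_{s,t})$ on each displayed summand and vanishes on $\mathcal C'$.

**Step 2: $\mathcal C'$ has finite length.** Each massless zero-form module contributes a module of finite length to $\mathcal C'$. It suffices to show that $\Theta(C^\pm_{s,1})=0$ for large $s$.

Put $\nu=(s+\frac12,\,s-t+\frac12)$. The Lorentz character of $C^+_{s,t}$ is given by Blattner's formula,
$$
\sum_{k_1,k_2\ge0}\big[\nu_1-\tfrac12+k_1,\ \nu_2+\tfrac12+k_2\big],
$$
where the brackets are extended to all weights by Weyl's character formula. This expression changes sign under $\nu_1\leftrightarrow\nu_2$. Multiplying it by $\mathrm{ch}\,T$ sums it over the shifts $\nu\to\nu+\mu$, with $\mu$ running over the weights of $T$. The character of $E_{s,t}$ obeys the same two rules.

For $t=1$ and large $s$, all the vectors $\nu+\mu$ have positive entries, so no other Weyl reflection is needed to make them dominant. The expansions of $T\otimes C^+_{s,1}$ and $T\otimes E_{s,1}$ then have the same coefficients. By (6.3), $\Theta(C^+_{s,1})$ has zero character and hence vanishes. The same argument applies to $C^-_{s,1}$.

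**Step 3: the projection.** Consider the idempotents
$$
\varepsilon(w)=\Pi\star w\star\Pi,\qquad \tilde\varepsilon(\Phi)=\Pi\star\Phi\star\bar\pi(\Pi).
$$
They commute with $\mathfrak g$. The first acts on the whole sequence (6.4), and $\varepsilon J=J\tilde\varepsilon$. Hence
$$
\varepsilon\circ c=c\circ\tilde\varepsilon \tag{6.6}
$$
as classes, and the linearization of the truncated theory is the corresponding block of $c$.

Fix an infinitesimal character and drop the labels $s,t$. Then $\varepsilon=\varepsilon_N\otimes1$ for an idempotent $\varepsilon_N$ on $N$. Let $i^\pm$ and $r^\pm$ be the inclusions of, and the projections onto, the summands $N\otimes C^\pm$ in (6.5).

The modules $C^+$ and $C^-$ are irreducible and inequivalent. Schur's lemma therefore gives
$$
r^\mp\tilde\varepsilon\, i^\pm=0,\qquad r^\pm\tilde\varepsilon\, i^\pm=\alpha^\pm\otimes1
$$
for some matrices $\alpha^\pm$. Composing (6.6) with $i^\pm$ yields $\varepsilon_N\otimes c^\pm=\alpha^\pm\otimes c^\pm$. Since $c^\pm\ne0$, we get $\alpha^\pm=\varepsilon_N$.

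Let $N'=\varepsilon_NN$, and define
$$
i'=\tilde\varepsilon\,(i^+\oplus i^-):\ N'\otimes(C^+\oplus C^-)\to\tilde\varepsilon\,\mathcal C,\qquad r'=\varepsilon_N(r^+\oplus r^-)\big|_{\tilde\varepsilon\mathcal C}.
$$
We have just shown that $r'i'=1$. Therefore
$$
\tilde\varepsilon\,\mathcal C\simeq N'\otimes(C^+\oplus C^-)\ \oplus\ \ker r' .
$$
The truncated class is $(1\otimes(c^++c^-))\circ r'$, so it is standard on the first summand and vanishes on $\ker r'$.

The space $N'$ is the multiplicity space of $E_{s,t}$ in $\mathfrak A(S)$. The same argument applies to the complementary idempotents. Comparing composition factors then shows that those of $\ker r'$ are among those of $\mathcal C'$, so there are finitely many in total. Infinitesimal characters with no finite-dimensional module contribute only to $\mathcal C'$.

Finally, conjugation exchanges the two chiralities. Choosing $i^-,r^-$ to be the conjugates of $i^+,r^+$ makes the splitting real. This proves (c). ∎

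### 6.3 The non-gauge fields

Let $K$ be the action on $W$ of $\mathrm{diag}(-1,-1,-1,-1,1)\in SO(3,2)$, with the first four entries along the Lorentz directions. It commutes with the Lorentz generators and anticommutes with the translations. From (3.7) we get $\bar\pi(\Pi)=K\Pi K$. The map $\Phi\mapsto\Phi K$ thus identifies the zero-form module with $\mathfrak A(S)$ as a Lorentz module.

Consider a tower in Table 1, of depth $t$ and spins $s_0,s_0+1,\dots$. The module $E_{s,t}$ contains the representations $[m,n]$ with $s-1\ge m\ge s-t\ge|n|$. The tower therefore contains $[m,n]$ exactly
$$
\min\big(t,\ m+1-\max(|n|,s_0-t)\big)
$$
times when this number is positive, and not at all otherwise.

The zero-forms of a massive field of spin $j$ consist of the $[m,n]$ with $m\ge j\ge|n|$. Subtracting the Weyl modules (i) from the tower leaves precisely the Lorentz content of $t$ massive fields, with spins
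$$
s_0-1,\ s_0-2,\ \dots,\ s_0-t .
$$
This counting does not exclude indecomposable mixing of these fields among themselves.

For $\ell=1$ we recover the two scalars and two spinors of the $\mathcal N=2$ model of [3]. For $\mathrm{Rac}_2$ we find two scalars, a vector and a spin two field, in agreement with the spectrum found using vector oscillators in [9].

## 7. Consistent Truncations

**Removing singletons.** If $S'$ is an orthogonal $sp(4)$ summand of $S$, its projector can replace $\Pi$ in (5.1). This truncates the $hs(S)$ theory to the $hs(S')$ theory, with the same $\mathcal V$. Together with (2.2), it gives
$$
hs(\Xi_{1,\ell})\to hs^\tau(\Xi_{1,\ell}),\qquad hs(\Xi_{1,\ell})\to hs(\mathrm{Rac}_\ell),\quad hs(\mathrm{Di}_\ell),\quad hs(\mathrm{Rac}_{\ell-1}).
$$
In particular, the Type $A_\ell$ algebra admits spinorial field equations for every odd $\mathcal V$, including $\mathcal V(X)=e^{i\theta}X$ with arbitrary $\theta$. By part (c) they are a non-trivial deformation of the flatness conditions. This answers the existence question of [11], in a different oscillator realization. We have not compared the nonlinear vertices with those of the vector formulation.

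**Exchanging spin and order.** The range (3.2) is symmetric in $p$ and $q$. For odd $q$, the projectors onto $S_{p,q}$ and $S_{q,p}$ can therefore be taken to be $\frac12(1+\Gamma)\star f$ and $\frac12(1-\Gamma)\star f$, with the same $W$ and $f$.

In both cases $\xi$ and $\eta$ drop out, and $\Gamma$ is replaced by $\pm1$. Substituting $\widehat\Phi=i\widehat\Phi'$ in the second theory turns (2.1) and (2.3) into the equations of the first, with $\mathcal V(X)$ replaced by $\mathcal V(-iX)$.

Thus the theories of $S_{p,q}$ and $S_{q,p}$ form one family, and are related by a shift of $\theta$ by $\pi/2$. For $(p,q)=(2,1)$ this is the familiar relation between the Type A and Type B models. For general $\ell$, it pairs the scalar obeying $\Box^\ell\phi=0$ with a field of spin $\ell-\frac12$ obeying a first order equation.
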